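\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}

\title[Generalized canonical bundle formula]{A short proof of the generalized canonical bundle formula in the complex analytic setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{claim*}{Claim}
\numberwithin{equation}{section}

\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\Supp}{Supp}
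\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ddiv}{div}

\begin{document}

\begin{abstract}
We give a short proof of Hashizume's canonical bundle formula for generalized lc-trivial fibrations of complex analytic spaces, with real coefficients and an arbitrary nef part, including its compatibility with restriction to open subsets. The main tools are equidimensional toroidal reduction and the Kawamata--Viehweg vanishing theorem. The proof uses no minimal model program, no variation of Hodge structure, and no earlier case of the formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to derive the generalized canonical bundle formula over a non-compact complex analytic base from the Kawamata--Viehweg vanishing theorem.

The canonical bundle formula expresses a log canonical divisor that is trivial over $Z$ as the pullback of $K_Z+G+N$. The discriminant part $G$ records the singular fibers, and the moduli part $N$ comes from a nef divisor on a higher model of $Z$. For algebraic pairs, the formula was obtained from Hodge theory by Kawamata \cite{Kaw}, Ambro \cite{Am}, and Fujino--Gongyo \cite{FG}. Filipazzi \cite{Fi} used the minimal model program (MMP) to pass to the generalized pairs of Birkar--Zhang \cite{BZ}; see \cite{Zh} for a numerical version. Chen--Han--Liu--Xie \cite[Theorem 11.4.4]{CHLX} treated arbitrary real nef parts through the MMP for foliations (cf.~\cite{ACSS}). In the analytic category, Fujino \cite[Theorem 21.4]{Fu22} dealt with klt-trivial fibrations, and Hacon--P\u{a}un \cite{HP} dealt with compact K\"ahler generalized pairs by means of singular metrics and weak semistable reduction.

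We reprove the following theorem of Hashizume.

\begin{thm}[{\cite[Theorem 1.1]{Has}, \cite[Theorem 1.2]{HasAdd}}]\label{thm-main}
Let $(X,B+M)\to S$ be a generalized sub-pair with nef part $\bM$. Consider a generalized lc-trivial fibration $f\colon (X,B+M)\to Z$ over $S$ such that $B$ is effective over a dense Zariski open subset of $Z$. Then every Stein compact subset $W\subset S$ has an open neighborhood, denoted again by $S$, over which the discriminant $\RR$-b-divisor $\bG$ and the moduli $\RR$-b-divisor $\bN$ of $f$ satisfy the following.
\begin{enumerate}[\rm (i)]
\item $\bN$ is $\RR$-b-Cartier and b-nef$/S$, so that $(Z,\bG_Z+\bN_Z)\to S$ is a generalized sub-pair with nef part $\bN$. It is generalized lc (resp.~generalized klt) whenever $(X,B+M)\to S$ is.
\item The restriction $\tilde f\colon\tilde X\to\tilde Z$ of $f$ over an arbitrary open subset $\tilde S\subset S$ also satisfies {\rm (i)}. Its discriminant and moduli $\RR$-b-divisors are given by
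\[
\tilde\bK+\tilde\bG=(\bK+\bG)|_{\tilde Z}\qquad\text{and}\qquad \tilde\bN=\bN|_{\tilde Z},
\]
where $\bK$ and $\tilde\bK$ are the canonical b-divisors of $Z$ and $\tilde Z$.
\item If $\bM$ is a finite sum of positive real multiples of b-nef$/S$ $\QQ$-b-Cartier $\QQ$-b-divisors, then $\bN$ has the same form.
\end{enumerate}
\end{thm}

Let us compare the two proofs. The one in \cite{Has} takes Fujino's formula for klt-trivial fibrations as given. It then passes in turn to relatively semi-ample nef parts, generalized klt pairs, generalized lc pairs, real coefficients, and arbitrary nef parts. Along the way it uses weak semistable reduction, and the analytic MMP with termination and abundance results for lc pairs. We treat all cases at once, without induction on the dimension. Apart from foundational facts such as resolution of singularities and the negativity lemma, we quote only two theorems: Kawamata--Viehweg vanishing (Theorem \ref{thm-kv}) and the existence of equidimensional toroidal models (Theorem \ref{thm-toroidal}). Both are also used in \cite{Has}. The results of \cite{Has} on semi-ampleness and complements are not discussed here.

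The argument runs as follows. Take an equidimensional toroidal model $Y\to T$ of $f$, with toroidal boundary $\Sigma_T$ on $T$. The vanishing theorem shows that a divisor on $T$ whose pullback is a suitable generalized log canonical divisor is nef up to an error which does not depend on the fibration (Proposition \ref{prop-uniform}). On the $m$-th fiber power of $Y$ over $T$, that divisor is $K_T+\Sigma_T+m\bN_T$. Letting $m\to\infty$, we find that $\bN_T$ is nef. The singularities of the fiber powers are controlled by the fact that a wedge product of forms $d\log\xi$ has at most simple poles. The same fact gives $\bN_{T'}\geq\sigma^*\bN_T$ on every higher model $\sigma\colon T'\to T$, and the negativity lemma turns this into an equality.

Several of these ideas have earlier sources. Fiber powers were introduced in this context by Viehweg \cite{Vi}. The use of vanishing and regularity in Proposition \ref{prop-uniform} follows Popa--Schnell \cite{PS}, and the iteration there resembles one of Patakfalvi \cite[Section 3]{Pa}. The closest precedent is Fujino's paper \cite{Fu16}, which combines \cite{PS} with fiber powers of a relative good minimal model of a weakly semistable family. In our proof, a stable direct image (Lemma \ref{lem-stable}) takes the place of the minimal model, and logarithmic forms make reduced fibers unnecessary. The final use of the negativity lemma is taken from \cite[Section 4]{Fi} and \cite[Remark 3.4]{Has}.

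Section \ref{sec-prelim} fixes the terminology and states the quoted results. Section \ref{sec-cbf} contains the proof of Theorem \ref{thm-main}.

\section{Preliminaries}\label{sec-prelim}

We follow the terminology of \cite{Fu22} and \cite{Has}. A \emph{variety} is a reduced and irreducible complex analytic space, and a \emph{manifold} is a smooth variety.

\subsection{Divisors and morphisms}

A \emph{contraction} is a projective morphism $h\colon V\to T$ of varieties with $h_*\cO_V=\cO_T$. A \emph{general} point is a point outside some nowhere dense analytic subset. The general fiber $V_t$ of a contraction of normal varieties is a normal projective variety. A prime divisor on $V$ is \emph{horizontal} if it maps onto $T$, and \emph{vertical} otherwise.

Line bundles are written additively. Nefness and numerical equivalence $\equiv_S$ over $S$ are tested on the projective curves in the fibers over $S$. For an $\RR$-divisor $\Delta$, we write $\Delta=\Delta^+-\Delta^-$, where $\Delta^+$ and $\Delta^-$ are effective and have no common component. The sum of the components of coefficient one is $\Delta^{=1}$. We abbreviate ``simple normal crossing'' to snc.

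All varieties below are proper over a complex analytic space $S$. After shrinking $S$ around a compact subset, a given divisor has finitely many components, a composite of projective morphisms is projective, projective log resolutions exist \cite{BM}, and a given proper bimeromorphic morphism is dominated by a projective one \cite[Corollary 2]{Hir}. If shrinking disconnects a normal variety, we work on each component. We use the negativity lemma in the following form: an effective $\RR$-Cartier divisor that is exceptional and nef for a projective bimeromorphic morphism of normal varieties is zero.

Let $h\colon V\to T$ be a proper surjective morphism of normal varieties, with $\dim T=d$ and $\dim V=d+n$. Suppose that a prime divisor $P\subset V$ maps onto a prime divisor $Q\subset T$. We then say that $P$ \emph{dominates} $Q$, and we write $b_P$ for the multiplicity of $h^*Q$ along $P$, computed over the smooth locus of $T$. At a general point of $P$ the map $P\to Q$ is a submersion. Hence there are local coordinates $(y,u)=(y_1,\dots,y_d,u_1,\dots,u_n)$ on $V$ and $z=(z_1,\dots,z_d)$ on $T$ with
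\begin{equation}\label{eq-coord}
P=\{y_1=0\},\qquad Q=\{z_1=0\},\qquad h(y,u)=(y_1^{b_P},y_2,\dots,y_d).
\end{equation}

\begin{thm}[Kawamata--Viehweg vanishing, {\cite[II, 5.12 Corollary]{Nak}}]\label{thm-kv}
Let $\varphi\colon V\to S$ be a projective morphism from a manifold. Let $J$ be a line bundle on $V$, and let $\Xi$ be an $\RR$-divisor with snc support and coefficients in $[0,1)$. If $J-(K_V+\Xi)$ is nef and big over $\varphi(V)$, then $R^q\varphi_*\cO_V(J)=0$ for all $q>0$.
\end{thm}

Given $\rho\colon T\to S$, a coherent sheaf $\cG$ on $T$ is \emph{generated over} $S$ if $\rho^*\rho_*\cG\to\cG$ is surjective. We recall Mumford's criterion with its usual proof.

\begin{lem}\label{lem-regular}
Let $\rho\colon T\to S$ be projective, let $d=\dim T$, and let $H$ be very ample over $S$. Let $\cG$ be a coherent sheaf with $R^q\rho_*\cG(jH)=0$ for all $q>0$ and $j\geq -d$. Then $\cG$ is generated over $S$.
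\end{lem}

\begin{proof}
We work near a point of $S$, where $H$ embeds $T$ in $S\times\mathbb P^r$. For $j\geq0$ and $q>0$ we have $R^q\rho_*\cG((j-q)H)=0$; for $q>d$ this holds by dimension. The Koszul complex of the coordinates of $\mathbb P^r$ therefore shows that $\rho_*\cG(jH)^{\oplus(r+1)}\to\rho_*\cG((j+1)H)$ is onto for all $j\geq 0$. Since $\cG(jH)$ is generated over $S$ for $j\gg0$, so is $\cG$.
\end{proof}

\subsection{Generalized pairs}

A \emph{model} of a normal variety $X$ is a normal variety $X'$ with a proper bimeromorphic morphism to $X$. An \emph{$\RR$-b-divisor} $\mathbf D$ is a family of $\RR$-divisors $\mathbf D_{X'}$ on the models of $X$, compatible with pushforward. It \emph{descends to} $X'$ if $\mathbf D_{X'}$ is $\RR$-Cartier and the traces on all models of $X'$ are its pullbacks. In this case we call $\mathbf D$ \emph{$\RR$-b-Cartier} and write $\mathbf D=\overline{\mathbf D_{X'}}$. If moreover $\mathbf D_{X'}$ is $\QQ$-Cartier (resp.~nef over $S$), then $\mathbf D$ is \emph{$\QQ$-b-Cartier} (resp.~\emph{b-nef$/S$}). The restriction of $\overline{\mathbf D_{X'}}$ to an open subset of $X$ is defined by restricting $\mathbf D_{X'}$.

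\begin{defn}[\cite{BZ}, \cite{Has}]
A \emph{generalized sub-pair} $(X,B+M)\to S$ is given by a normal variety $X$ projective over $S$, an $\RR$-divisor $B$, and a b-nef$/S$ $\RR$-b-Cartier $\RR$-b-divisor $\bM$ with trace $M=\bM_X$, such that $K_X+B+M$ is $\RR$-Cartier. On a model $\phi\colon X'\to X$ we define $B_{X'}$ by
\[
K_{X'}+B_{X'}+\bM_{X'}=\phi^*(K_X+B+M).
\]
The \emph{log discrepancy} of a prime divisor $P\subset X'$ is $a(P,X,B+M)=1-\operatorname{coeff}_PB_{X'}$. The sub-pair is \emph{generalized sub-lc} if all log discrepancies are nonnegative. It is \emph{generalized lc} (resp.~\emph{generalized klt}) if $B\geq0$ and all log discrepancies are nonnegative (resp.~positive).
\end{defn}

For an $\RR$-Cartier divisor $D$ on $X$, we denote by $\ord_PD$ the coefficient of $P$ in $\phi^*D$.

\subsection{Toroidal morphisms}

A normal variety $Y$ with a reduced divisor $\Sigma_Y$ is \emph{toroidal} if it is locally isomorphic to an open subset of a toric variety with its toric boundary. A morphism $g\colon(Y,\Sigma_Y)\to(T,\Sigma_T)$ is \emph{toroidal} if, near each point of $Y$, it is a toric morphism in suitable charts of this kind. Then $g^{-1}(\Sigma_T)\subset\Sigma_Y$. If $g$ is also surjective, the homomorphisms of tori in these charts are surjective, so $g$ is smooth outside $\Sigma_Y$.

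The next theorem is the analytic version, due to Enokizono--Hashizume, of \cite[Theorem 2.1 and Proposition 4.4]{AK}.

\begin{thm}[Equidimensional toroidal reduction, {\cite[Section 4]{EH}}]\label{thm-toroidal}
Let $X\to Z$ be a projective surjective morphism of varieties, where $Z$ is projective over a Stein space $S$. Let $X_0\subsetneq X$ be an analytic subset and $W\subset S$ a Stein compact subset. After shrinking $S$ around $W$, there is a commutative diagram
\[
\xymatrix{Y\ar[r]\ar[d]_g&X\ar[d]\\ T\ar[r]&Z}
\]
whose horizontal arrows are projective and bimeromorphic, such that $T$ is smooth, $g\colon(Y,\Sigma_Y)\to(T,\Sigma_T)$ is toroidal and equidimensional, and $\Sigma_Y$ contains the inverse image of $X_0$.
\end{thm}

At a general point of a prime divisor $\{y_1=0\}$ on a manifold, the form $d\log\xi$ of a nonzero meromorphic function $\xi$ is an integer multiple of $dy_1/y_1$ plus a holomorphic form. Consequently:
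\begin{equation}\label{eq-pole}
\text{\emph{a wedge of holomorphic forms and forms $d\log\xi$ has at most simple poles.}}
\end{equation}
We use this to prove the following standard properties of toroidal morphisms.

\begin{lem}\label{lem-log}
Let $g\colon(Y,\Sigma_Y)\to(T,\Sigma_T)$ be a toroidal contraction of relative dimension $n$, with $T$ smooth.
\begin{enumerate}[\rm (1)]
\item Let $x\in Y$, and let $\theta$ generate $\omega_T(\Sigma_T)$ near $g(x)$. There are meromorphic functions $\xi_1,\dots,\xi_n$ near $x$ such that, for $\eta=d\log\xi_1\wedge\dots\wedge d\log\xi_n$, the form $g^*\theta\wedge\eta$ generates $\omega_Y(\Sigma_Y)$.
\item If a prime divisor $P$ on a model of $Y$ dominates a prime divisor $Q$ on a model of $T$, then
\[
a(P,Y,\Sigma_Y)\geq b_P\,a(Q,T,\Sigma_T).
\]
\item If in addition $P\subset Y$ and $Q\subset T$, then equality holds in {\rm (2)}. In this case $g^*\theta\wedge du_1\wedge\dots\wedge du_n$ generates $\omega_Y(\Sigma_Y)$ in the coordinates \eqref{eq-coord}.
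\end{enumerate}
\end{lem}

\begin{proof}
(1) We work in toric charts. Up to a unit, $\theta=d\log\chi_1\wedge\dots\wedge d\log\chi_d$ for a basis $\chi_1,\dots,\chi_d$ of characters. The characters $g^*\chi_i$ are independent, so we can complete them to a basis over $\QQ$ by characters $\xi_1,\dots,\xi_n$. Then $g^*\theta\wedge\eta$ is a nonzero invariant volume form, and such a form generates $\omega_Y(\Sigma_Y)$.

(2) Put $a=a(Q,T,\Sigma_T)$ and take coordinates \eqref{eq-coord} on the two models. Up to a unit, $\theta$ pulls back to $z_1^a\,d\log z_1\wedge dz_2\wedge\dots\wedge dz_d$. By \eqref{eq-pole}, the pullback of $g^*\theta\wedge\eta$ has order at least $b_Pa-1$ along $P$. By (1), this order equals $a(P,Y,\Sigma_Y)-1$.

(3) If $Q\subset\Sigma_T$, then $P\subset\Sigma_Y$. If $Q\not\subset\Sigma_T$, then (2) gives $1\geq a(P,Y,\Sigma_Y)\geq b_P$, so $P\not\subset\Sigma_Y$ and $b_P=1$. In both cases the assertions follow from \eqref{eq-coord}.
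\end{proof}

\section{Generalized canonical bundle formula}\label{sec-cbf}

We first recall the objects appearing in Theorem \ref{thm-main}. We then prove a nefness criterion, Theorem \ref{thm-nef}, and apply it to toroidal models.

\begin{defn}[{\cite[Definition 3.1]{Has}}]\label{defn-cbf}
Let $(X,B+M)\to S$ be a generalized sub-pair, and let $f\colon X\to Z$ be a contraction over $S$ with $Z$ projective over $S$. Assume that
\begin{itemize}
\item $K_X+B+M\sim_\RR f^*D$ for an $\RR$-Cartier divisor $D$ on $Z$, and
\item over a dense Zariski open subset of $Z$, the sub-pair is generalized sub-lc and $B$ is effective.
\end{itemize}
These are the \emph{generalized lc-trivial fibrations} considered in Theorem \ref{thm-main}. (The general definition has a rank one condition in place of effectivity. It follows from effectivity, and we do not use it.)

We fix $D$ and a nonzero meromorphic canonical form on $Z$, which defines $\bK$. Such a form exists over a small Stein neighborhood of $W$: for $H$ relatively ample and $k\gg0$, both $\omega_Z(kH)$ and $\cO_Z(kH)$ have nonzero sections by Cartan's Theorem A. Over open subsets of $S$ we use the restrictions of these choices.

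Let $Q$ be a prime divisor on a model $\tau\colon Z'\to Z$. The generalized lc threshold of the pullback of $Q$ over a general point of $Q$ is
\begin{equation}\label{eq-lct}
t_Q=\min_P\frac{a(P,X,B+M)}{b_P},
\end{equation}
where $P$ runs over the prime divisors on models of $X$ that dominate $Q$. The minimum is attained on any resolution $X'$ of $X$ to which $\bM$ descends, which maps to $Z'$, and on which $\Supp B_{X'}$ and the inverse image of $Q$ form an snc divisor. The \emph{discriminant} and \emph{moduli} $\RR$-b-divisors have the traces
\[
\bG_{Z'}=\sum_Q(1-t_Q)Q\qquad\text{and}\qquad\bN_{Z'}=\tau^*D-K_{Z'}-\bG_{Z'}.
\]
\end{defn}

\begin{rem}[{cf.~\cite[Lemma 3.3 (a)]{Has}}]\label{rem-local}
On a fixed model $Z'$, these traces commute with restriction over an open subset $\tilde S\subset S$. To see this, take a log resolution $X'$ that maps to $Z'$ and to which $\bM$ descends. Outside a nowhere dense analytic subset $Z'_0$, the variety $Z'$ is smooth, and $X'$ and all strata of $\Supp B_{X'}$ are smooth over $Z'$. Thus every prime divisor on $Z'$ or $\tilde Z'$ not contained in $Z'_0$ has threshold one. Any other prime divisor $\tilde Q\subset\tilde Z'$ is a branch of a prime divisor $Q\subset Z'$. On a resolution computing $t_Q$, the divisors dominating $\tilde Q$ are branches of those dominating $Q$, and each of the latter has at least one such branch. The ratios in \eqref{eq-lct} are unchanged, so $t_{\tilde Q}=t_Q$.
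\end{rem}

The boundaries we meet have negative parts, which are controlled by the following two conditions.

\begin{defn}\label{defn-small}
Let $h\colon V\to T$ be a contraction from a normal variety to a manifold, and let $E$ be an effective $\RR$-divisor on $V$.
\begin{itemize}
\item $E$ is \emph{generically exceptional} if, for general $t\in T$, the divisor $E|_{V_t}$ is exceptional for some birational morphism from $V_t$ to a normal projective variety.
\item $E$ is \emph{insufficient} if every prime divisor on $T$ is dominated by a prime divisor on $V$ that is not a component of $E$.
\end{itemize}
Both conditions depend only on $\Supp E$. They persist over open subsets of $T$. For the second one, note that a prime divisor on an open subset that is dominated by a branch of $E$ is itself a branch of a prime divisor on $T$.
\end{defn}

\begin{lem}[{cf.~\cite[III, Section 5]{Nak}}]\label{lem-stable}
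Let $h\colon V\to T$ be a contraction of manifolds and $L$ a line bundle on $V$. Let $E$ be an effective integral divisor that is generically exceptional and insufficient. Then the increasing sequence
\[
\cF_k=h_*\cO_V(L+kE)\qquad(k\geq0)
\]
is stationary near any compact subset $\mathcal K\subset T$.
\end{lem}

\begin{proof}
Take a general fiber $V_t$ and a birational morphism $\mu$ contracting $E|_{V_t}$ as in Definition \ref{defn-small}. For every $k$, the sections of $(L+kE)|_{V_t}$ embed in those of the reflexive hull of $\mu_*\cO_{V_t}(L)$. Hence the rank of $\cF_k$ is bounded, and it is constant for $k\geq k_0$, say. A germ of $\cF_k$ then lies in $\cF_{k_0}$ after multiplication by a nonzero germ of $\cO_T$, so its horizontal poles are bounded by $k_0E$. Thus $\cF_k=\cF_{k_0}$ for $k\geq k_0$ outside the image $T_0$ of the vertical part of $E$.

Let $Q\subset T_0$ be a prime divisor of $T$, and let $P\not\subset\Supp E$ dominate it. Take coordinates \eqref{eq-coord} centered at a general point $x\in P$, and put $q=h(x)$. We have $x\notin\Supp E$, and the fibers of $h$ are connected. Trivializing $L$ at $x$ and expanding in $u$ therefore gives an injective $\cO_{T,q}$-linear map
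\[
\bigcup_k(\cF_k)_q\longrightarrow\prod_{\alpha\in\mathbb Z_{\geq0}^n}\mathbb C\{y\}\,u^\alpha .
\]
The source has finite rank and the factors are torsion free, so the projection to some finite set of factors is still injective. Since $\mathbb C\{y\}$ is finite over $\cO_{T,q}=\mathbb C\{z\}$, the source is finitely generated. Hence the sequence of stalks $(\cF_k)_q$ is stationary.

Only finitely many such $Q$ meet $\mathcal K$. So there is $k_1\geq k_0$ such that, for all $k\geq k_1$, the support of $\cF_k/\cF_{k_1}$ contains none of them. On a fixed neighborhood of $\mathcal K$ these supports have codimension at least two, and hence $\cF_k\subset\cF_{k_1}^{\vee\vee}$. Finally, an increasing sequence of coherent subsheaves of a coherent sheaf is stationary near a compact set \cite[Chapter 5]{GR}.
\end{proof}

The point of the next proposition is that its conclusion does not involve $V$.

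\begin{prop}\label{prop-uniform}
Let $\rho\colon T\to S$ be a projective morphism from a manifold of dimension $d$, and let $H$ be very ample over $S$. Let $h\colon V\to T$ be a contraction from a manifold, and suppose that
\[
K_V+\Delta+M\equiv_S h^*D
\]
for $\RR$-divisors $\Delta$, $M$, and $D$ such that
\begin{itemize}
\item $M$ is nef over $S$,
\item $\Delta$ has snc support and coefficients at most one, and
\item $\Delta^-$ is generically exceptional and insufficient.
\end{itemize}
If $A$ is a line bundle on $T$ with $A-D$ ample over $S$, then $A+dH$ is nef over $S$.
\end{prop}

\begin{proof}
Fix $s\in S$; we shrink $S$ around $s$ freely. Put $E=\lceil\Delta^-\rceil$, and let $L$ be a line bundle on $V$ that is very ample over $S$. By Lemma \ref{lem-stable}, there is $k\geq0$ such that
\[
\cF:=h_*\cO_V(L+kE)=h_*\cO_V(L+(k+1)E).
\]

\begin{claim*}
Let $\Lambda$ be a line bundle on $T$. If $\cF(\Lambda)$ is generated over a neighborhood of $s$, then so is $\cF(\Lambda+A+dH)$.
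\end{claim*}

Assume the claim, and start with a large multiple $\Lambda$ of $H$. Then, for every $j\geq0$, the sheaf $\cF(\Lambda+j(A+dH))$ is generated over some neighborhood of $s$. Let $C\subset\rho^{-1}(s)$ be an irreducible curve. Since $\cF$ has positive rank, its pullback to the normalization of $C$ has positive rank, and so has an invertible quotient $\mathcal Q$. Thus
\[
\deg\mathcal Q+\Lambda\cdot C+j\,(A+dH)\cdot C\geq0\qquad\text{for all }j\geq 0,
\]
which gives $(A+dH)\cdot C\geq0$.

It remains to prove the claim. Put $L'=L+kE+h^*\Lambda$. The image of the evaluation map $h^*(\cF(\Lambda))\to\cO_V(L')$ is $\mathfrak b\otimes\cO_V(L')$ for a nonzero ideal $\mathfrak b$, and it is generated over $S$. For $0<\delta\ll\epsilon\ll1$, set
\begin{align*}
\Theta&=\Delta+(1+\epsilon k)E-\delta\Delta^{=1},\\
A'&=\epsilon L+\delta\Delta^{=1}+M+h^*(A-D+\epsilon\Lambda).
\end{align*}
Then $\Theta$ has snc support and coefficients in $[0,1)$, the divisor $A'$ is ample over $S$, and
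\begin{equation}\label{eq-adjoint}
L+(k+1)E+h^*(\Lambda+A)\equiv_S K_V+\Theta+(1-\epsilon)L'+A'.
\end{equation}

Let $\nu\colon V'\to V$ be a projective log resolution of $\Theta$ and $\mathfrak b$, and put $h'=h\circ\nu$. Write $K_{V'}+\Theta'=\nu^*(K_V+\Theta)$ and $\mathfrak b\cO_{V'}=\cO_{V'}(-F)$, so that $\nu^*L'-F$ is nef over $S$. Define
\[
\Xi=\Theta'+(1-\epsilon)F\qquad\text{and}\qquad J=\nu^*(L+(k+1)E)-\lfloor\Xi\rfloor.
\]
As $(V,\Theta)$ is a klt pair, we have $\lfloor\Xi\rfloor\leq F$ and $\nu_*\lfloor\Xi\rfloor\geq0$. Therefore
\[
\cF=h'_*\cO_{V'}(\nu^*(L+kE)-F)\subset h'_*\cO_{V'}(J)\subset h_*\cO_V(L+(k+1)E)=\cF,
\]
where the first equality comes from the definition of $\mathfrak b$. So $h'_*\cO_{V'}(J)=\cF$. By \eqref{eq-adjoint},
\[
J+h'^*(\Lambda+A+iH)-(K_{V'}+\{\Xi\})\equiv_S(1-\epsilon)(\nu^*L'-F)+\nu^*A'+ih'^*H.
\]
For $i\geq0$, the right hand side is nef and big over both $T$ and $\rho(T)$. We apply Theorem \ref{thm-kv} to $h'$ and to $\rho\circ h'$. The Leray spectral sequence then gives
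\[
R^q\rho_*\cF(\Lambda+A+iH)=0\qquad\text{for all }q>0\text{ and }i\geq0.
\]
The claim now follows from Lemma \ref{lem-regular}.
\end{proof}

We remove the error term by passing to fiber powers.

\begin{thm}\label{thm-nef}
Let $g\colon(Y,\Sigma_Y)\to(T,\Sigma_T)$ be a toroidal contraction, with $T$ smooth and projective over $S$. Suppose that
\[
K_Y+\Sigma_Y-\Psi+M\equiv_S g^*(K_T+\Sigma_T+N)
\]
for $\RR$-Cartier divisors $\Psi$, $M$, and $N$ such that
\begin{itemize}
\item $M$ is nef over $S$,
\item $\Psi$ is effective and insufficient, and
\item $(\Sigma_Y-\Psi)^-$ is generically exceptional.
\end{itemize}
Then $N$ is nef over $S$.
\end{thm}

\begin{proof}
Fix a curve $C\subset T$ over a point $s\in S$; we shrink $S$ around $s$ freely. Put $d=\dim T$. Since $N$ has finitely many components, we can choose $H$ very ample over $S$ such that $H+\lceil mN\rceil-mN$ is ample over $S$ for every $m\geq1$.

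Fix $m$. The general fiber of $g$ is a normal variety, so exactly one component $Y^{(m)}$ of the $m$-fold product $Y\times_T\dots\times_TY$ dominates $T$. It contains the $m$-fold fiber product of $Y\setminus(\Sigma_Y\cup\Supp\Psi)$ as a smooth Zariski open subset. Take a projective resolution $V\to Y^{(m)}$ that is an isomorphism over this subset, such that the complement of the subset in $V$ is an snc divisor. Let $p_1,\dots,p_m\colon V\to Y$ be the projections and $h\colon V\to T$ the induced contraction.

\smallskip
\noindent\textbf{Step 1.} We define a divisor $\Delta$ on $V$.

Given $v\in V$, choose a generator $\theta$ of $\omega_T(\Sigma_T)$ near $h(v)$. Choose meromorphic forms $\eta_j$ near $p_j(v)$ such that $g^*\theta\wedge\eta_j$ generates $\omega_Y(\Sigma_Y)$. Then
\[
\omega=h^*\theta\wedge p_1^*\eta_1\wedge\dots\wedge p_m^*\eta_m
\]
is a nonzero meromorphic canonical form near $v$. Since $h^*\theta\wedge p_j^*\eta_j=p_j^*(g^*\theta\wedge\eta_j)$, other choices multiply $\omega$ by the pullbacks of the corresponding units. Hence the local divisors $-\ddiv\omega$ glue to a divisor $\Gamma$ on $V$ with
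\[
K_V+\Gamma\sim h^*(K_T+\Sigma_T)+\sum_{j=1}^mp_j^*\bigl(K_Y+\Sigma_Y-g^*(K_T+\Sigma_T)\bigr).
\]
By Lemma \ref{lem-log} (1), we may take $\theta$ and all $\eta_j$ to be wedges of forms $d\log\xi$. So the coefficients of $\Gamma$ are at most one, by \eqref{eq-pole}. Put $\Delta=\Gamma-\sum_jp_j^*\Psi$. This divisor has snc support and coefficients at most one, and
\begin{equation}\label{eq-power}
K_V+\Delta+\sum_{j=1}^mp_j^*M\equiv_S h^*(K_T+\Sigma_T+mN).
\end{equation}

\smallskip
\noindent\textbf{Step 2.} We check that $\Delta^-$ is generically exceptional.

For general $t\in T$, there is a birational morphism from $Y_t$ to a normal projective variety $X_t$ under which $(\Sigma_Y-\Psi)|_{Y_t}$ has effective pushforward. The morphism $V_t\to(Y_t)^m$ is birational, and $g$ is smooth outside a subset of codimension at least two in $Y_t$. By the definition of $\Gamma$, the pushforward of $\Delta|_{V_t}$ to $(Y_t)^m$ is therefore $\sum_j\mathrm{pr}_j^*\bigl((\Sigma_Y-\Psi)|_{Y_t}\bigr)$. Its pushforward to $(X_t)^m$ is effective, so $\Delta^-|_{V_t}$ is exceptional over $(X_t)^m$.

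\smallskip
\noindent\textbf{Step 3.} We check that $\Delta^-$ is insufficient.

Let $Q\subset T$ be a prime divisor, and let $P\not\subset\Supp\Psi$ be a prime divisor on $Y$ dominating it. Take coordinates \eqref{eq-coord} at a general point $x\in P$. Near $(x,\dots,x)$, the variety $Y^{(m)}$ has a smooth branch on which the $y$-coordinates of all $m$ factors agree. This branch has coordinates $(y,u^{(1)},\dots,u^{(m)})$, and it is an open subset of the normalization of $Y^{(m)}$. Its divisor $\{y_1=0\}$ thus determines a prime divisor $P'\subset V$, and $p_j(P')=P$ for all $j$. In particular, $P'$ dominates $Q$ and is not a component of any $p_j^*\Psi$.

By Lemma \ref{lem-log} (3), we may compute $\Gamma$ along $P'$ with $\eta_j=du_1\wedge\dots\wedge du_n$. Then $\omega$ has a simple pole along $P'$ if $P\subset\Sigma_Y$, and has order zero otherwise. Hence $P'$ is not a component of $\Delta^-$.

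\smallskip
\noindent\textbf{Step 4.} We apply Proposition \ref{prop-uniform} to \eqref{eq-power}, with $A=K_T+\Sigma_T+\lceil mN\rceil+H$. This gives
\[
\bigl(K_T+\Sigma_T+\lceil mN\rceil+(d+1)H\bigr)\cdot C\geq0.
\]
Dividing by $m$ and letting $m\to\infty$, we obtain $N\cdot C\geq0$.
\end{proof}

From now on, $f\colon(X,B+M)\to Z$ is as in Definition \ref{defn-cbf}.

\begin{defn}
A \emph{toroidal model} of $f$ is an equidimensional toroidal contraction $g\colon(Y,\Sigma_Y)\to(T,\Sigma_T)$, induced by $f$ between projective models $Y\to X$ and $T\to Z$, such that $T$ is smooth, $\bM$ descends to $Y$, and the horizontal part of $\Sigma_Y-B_Y$ is effective.
\end{defn}

\begin{rem}\label{rem-exist}
Toroidal models restrict to toroidal models over open subsets of $S$. They exist near any Stein compact subset, and $T$ can be chosen to dominate a given model $Z'$ of $Z$. Indeed, after shrinking $S$ we may assume that $Z'$ is projective. Take a projective resolution $X'\to X$ that maps to $Z'$ and to which $\bM$ descends, and apply Theorem \ref{thm-toroidal} to $X'\to Z'$ and $\Supp B_{X'}$. Since $X'$ is smooth, prime divisors outside $\Sigma_Y$ have coefficient at most zero in $B_Y$. Horizontal prime divisors have coefficient at most one, by the sub-lc assumption.
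\end{rem}

\begin{prop}\label{prop-model}
Let $g\colon(Y,\Sigma_Y)\to(T,\Sigma_T)$ be a toroidal model of $f$. Then
\begin{enumerate}[\rm (1)]
\item $\bN_{T'}\geq\sigma^*\bN_T$ for every model $\sigma\colon T'\to T$, and
\item $\bN_T$ is nef over $S$.
\end{enumerate}
\end{prop}

\begin{proof}
The $\RR$-Cartier divisor $\Psi=\Sigma_Y-B_Y-g^*(\Sigma_T-\bG_T)$ satisfies
\begin{equation}\label{eq-psi}
K_Y+\Sigma_Y-\Psi+\bM_Y\sim_\RR g^*(K_T+\Sigma_T+\bN_T).
\end{equation}
Suppose that a prime divisor $P$ on a model of $Y$ dominates a prime divisor $Q$ on a model of $T$. Since $\bM$ descends to $Y$, we have
\begin{align*}
a(P,X,B+M)&=a(P,Y,\Sigma_Y)+\ord_P\Psi+b_P\ord_Q(\Sigma_T-\bG_T),\\
a(Q,T,\bG_T)&=a(Q,T,\Sigma_T)+\ord_Q(\Sigma_T-\bG_T).
\end{align*}
By Lemma \ref{lem-log}, it follows that
\begin{equation}\label{eq-key}
a(P,X,B+M)-b_P\,a(Q,T,\bG_T)\geq\ord_P\Psi,
\end{equation}
with equality if $P\subset Y$ and $Q\subset T$. Note that $a(Q,T,\bG_T)=t_Q$ when $Q\subset T$.

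As $g$ is equidimensional, every vertical prime divisor $P\subset Y$ dominates a prime divisor on $T$. The equality case of \eqref{eq-key}, together with \eqref{eq-lct}, gives $\ord_P\Psi\geq0$. The horizontal part of $\Psi$ is effective by assumption. Hence $\Psi\geq0$.

Now let $Q$ be a prime divisor on a model $T'$ of $T$, and choose $P$ attaining the minimum in \eqref{eq-lct}. Then \eqref{eq-key} becomes
\begin{equation}\label{eq-key2}
b_P\bigl(t_Q-a(Q,T,\bG_T)\bigr)\geq\ord_P\Psi\geq0.
\end{equation}
The coefficient of $Q$ in $\bN_{T'}-\sigma^*\bN_T$ is $t_Q-a(Q,T,\bG_T)$, so (1) follows.

If $Q\subset T$, then \eqref{eq-key2} forces $\ord_P\Psi=0$, so the center of $P$ on $Y$ is not contained in $\Supp\Psi$. A component of $g^*Q$ containing this center dominates $Q$ and is not a component of $\Psi$. Thus $\Psi$ is insufficient. On a general fiber $Y_t$, the divisor $\Sigma_Y-\Psi$ agrees with $B_Y$. Its pushforward to the corresponding fiber of $f$ is the restriction of $B$, which is effective. Thus $(\Sigma_Y-\Psi)^-$ is generically exceptional. Theorem \ref{thm-nef}, applied to \eqref{eq-psi}, now gives (2).
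\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Shrink $S$ around $W$ so that $f$ has a toroidal model $g\colon Y\to T$. Put $N=\bN_T$, which is nef over $S$ by Proposition \ref{prop-model} (2). Let $\tilde S\subset S$ be any open subset, possibly $S$ itself. We show that
\begin{equation}\label{eq-descend}
\tilde\bN=\overline{N|_{\tilde T}}.
\end{equation}

Let $Z'$ be a model of $\tilde T$. We must prove that $\tilde\bN_{Z'}$ is the pullback of $N|_{\tilde T}$. By Remark \ref{rem-local}, we have $\tilde\bN_{\tilde T}=N|_{\tilde T}$, and the question is local on $\tilde S$. Points are Stein compact, so by Remark \ref{rem-exist} we may assume that $\tilde f$ has a toroidal model whose base $T'$ dominates $Z'$. Let $\sigma\colon T'\to\tilde T$ be the induced projective morphism. The $\sigma$-exceptional divisor
\[
\tilde\bN_{T'}-\sigma^*\tilde\bN_{\tilde T}
\]
is effective by Proposition \ref{prop-model} (1) for $\tilde T$. It is $\sigma$-nef by Proposition \ref{prop-model} (2) for $T'$. By the negativity lemma it is zero, and pushing forward to $Z'$ proves \eqref{eq-descend}.

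Hence $\bN=\overline N$ and $\tilde\bN=\bN|_{\tilde Z}$ are $\RR$-b-Cartier and b-nef over $S$ and $\tilde S$, respectively. The formula for $\tilde\bK+\tilde\bG$ follows from $\bK+\bG+\bN=\overline D$. The same identity shows that $(Z,\bG_Z+\bN_Z)\to S$ is a generalized sub-pair whose log discrepancies are the numbers $t_Q$.

Suppose that $(X,B+M)\to S$ is generalized lc (resp.~generalized klt). Then \eqref{eq-lct} gives $t_Q\geq0$ (resp.~$t_Q>0$) for all $Q$. Every prime divisor $Q\subset Z$ is dominated by a prime divisor on $X$, so $B\geq0$ gives $t_Q\leq1$. Thus $\bG_Z\geq0$, and $(Z,\bG_Z+\bN_Z)\to S$ is generalized lc (resp.~generalized klt). The same reasoning applies over $\tilde S$. This proves (i) and (ii).

For (iii) we use the usual rational approximation (cf.~\cite[Section 5]{FH}). Write $\bM=\sum_ir_i\mathbf L_i$, where $r_i>0$ and the $\mathbf L_i$ are b-nef$/S$ and $\QQ$-b-Cartier. Choose the toroidal model so that every $\mathbf L_i$ descends to $Y$, with trace $L_i$. Shrink $S$ around $W$ so that $\Psi$ and $N$ have finitely many components. By \eqref{eq-psi},
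\[
K_Y+\Sigma_Y-\Psi+\sum_ir_iL_i+\sum_lc_l\ddiv\varphi_l=g^*(K_T+\Sigma_T+N)
\]
for finitely many meromorphic functions $\varphi_l$ and real numbers $c_l$. Regard this as a system of linear equations over $\QQ$, whose unknowns are the $r_i$, the $c_l$, and the nonzero coefficients of $\Psi$ and $N$. For each coefficient of $\Psi$ that equals one, add the equation fixing it.

The given solution is a convex combination, with weights $\alpha_j>0$, of arbitrarily close rational solutions. Let $\Psi_j$, $N_j$, and $r_{ij}$ be the corresponding data; the equation shows that $\Psi_j$ is $\QQ$-Cartier. If these solutions are close enough, then $r_{ij}>0$, the divisor $\Psi_j$ is effective with the same support as $\Psi$, and $(\Sigma_Y-\Psi_j)^-$ has the same support as $(\Sigma_Y-\Psi)^-$. By Theorem \ref{thm-nef}, each $\QQ$-divisor $N_j$ on the manifold $T$ is nef over $S$. Therefore $\bN=\overline N=\sum_j\alpha_j\overline{N_j}$ has the required form.
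\end{proof}

\end{document}
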